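\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Multiplicative spectrum of quadratic units]{Multiplicative Markoff-Lagrange spectrum of quadratic units: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quadratic unit $\alpha>3$, Akiyama and Kaneko determined the set
\[
\LL(\alpha)=\Big\{\limsup_{n\to\infty}\|\xi\alpha^n\|\ \Big|\ \xi\in\R\Big\}
\]
up to its first limit point, and described the corresponding numbers $\xi$ by balanced words. We give a short, self-contained proof. After summing the digits of $\xi$, balance follows from one linear identity for palindromes, and the points of the spectrum are obtained by summing a geometric series. The proof covers every quadratic unit $\alpha>1$ except the golden mean, for which the statement is false.
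\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $\N=\{1,2,\dots\}$. For $x\in\R$, let $\varepsilon(x)$ be the representative of $x$ modulo one in $[-1/2,1/2)$, and put $\|x\|=|\varepsilon(x)|$.

The Lagrange spectrum consists of the finite values of $(\liminf_n n\|nx\|)^{-1}$. By Markoff \cite{Markoff}, its part below $3$ is an increasing sequence tending to $3$. His argument leads to the bi-infinite words over $\{0,1\}$ with no factor
\begin{equation}\label{Markoff}
0v01\tilde v1\quad\text{or}\quad 1v10\tilde v0,
\end{equation}
where $\tilde v$ is the reversal of $v$. These are exactly the balanced words of Morse and Hedlund \cite{MH}. See Reutenauer \cite{Reu} for a proof, and \cite{DEZ,GLS} for related characterizations.

\subsection{The spectrum of geometric progressions}
Akiyama and Kaneko \cite{AK} introduced $\LL(\alpha)$ as a multiplicative counterpart of this spectrum. For an integer $\alpha$, its first limit point goes back to Dubickas \cite{Dub}. Later work treats one-sided shifts \cite{KS}, linear recurrences \cite{AKK} and an inhomogeneous spectrum in integer bases \cite{Kan26}.

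Our subject is the main result of \cite{AK}, Theorems 4.1 and 4.3 there, which is the analogue of Markoff's theorem for quadratic units $\alpha>3$. The only proof we know is the original one \cite[\S\S5, 6 and Appendix]{AK}. It excludes several infinite families of digit patterns by lexicographic comparison, separately for each sign of the conjugate. It then recodes the surviving words to reach condition \eqref{Markoff}, and derives balance by repeated desubstitution. Finally it finds the longest symmetric factors of balanced words, using the theory of sturmian and central words.

\subsection{Results and organization of the paper}
We prove both theorems without these steps, and quote no result on words. The coding of $\xi$ by digits is set up in \S\ref{Setup}, and the theorems are stated in \S\ref{Statements}. They now include $\alpha=(3+\sqrt5)/2$ and $\alpha=1+\sqrt2$, which answers part of Problem (1) in \cite[\S8]{AK}.

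The core is \S\ref{Balance}. We replace the digits by their {\bf partial sums}. Then $(1+\alpha)\varepsilon(\xi\alpha^n)$ becomes a weighted average of the differences between the sums of two adjacent blocks. Lemma \ref{Key} shows that these averages stay in $[-1,1]$ only for balanced words, and Lemma \ref{Value} computes their supremum. In \S\ref{Proofs} we deduce the theorems. As in \cite{AK}, a negative conjugate is handled by passing to $\alpha^2$, but here a few linear inequalities justify the passage.

Several ingredients are known. The material of \S\ref{Setup} is the quadratic case of the setup in \cite{Kan09,AK}; compare the linear code of Percival and Vivaldi \cite{PV}. That a shortest unbalanced pair consists of palindromes is due to Coven and Hedlund \cite{CH}, and the form of periodic balanced words is classical \cite{MH}. We include the short proofs. Digits that are differences of a binary word also occur in integer bases, with the Thue-Morse word (see \cite[\S2]{Kan26}). The use of integer heights and of their ordered translates is borrowed from Aubry's work on the Frenkel-Kontorova model \cite{Aubry,ALD}.

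Our words have letters in $\Z$. A word in $\Z^\N$ is extended by zeros to the indices $n\le0$. We put $(\sigma c)_n=c_{n+1}$ and $(\Delta c)_n=c_n-c_{n-1}$. A word is {\bf balanced} if the sums of any two factors of equal length differ by at most $1$. Up to an additive constant, such a word is a balanced word over $\{0,1\}$ in the usual sense. A word $c\in\Z^\N$ is {\bf eventually balanced} if, for each $L$, the factor $c_{n+1}\dots c_{n+L}$ is balanced for all large $n$. In this case $\Delta c$ is bounded.

For $\theta\in[0,1)$, the mechanical word
\begin{equation}\label{Mech}
\big(\lfloor(k+1)\theta\rfloor-\lfloor k\theta\rfloor\big)_k
\end{equation}
is balanced, since any $m$ consecutive letters have sum $\lfloor m\theta\rfloor$ or $\lceil m\theta\rceil$. Its mean is $\theta$, so it is not eventually periodic if $\theta$ is irrational. If $\theta=p/q$ in lowest terms, its least period is $q$, and the letters with $0\le k<q$ form a {\bf Christoffel word} of length $q$. Let $\CC_q\subset\{0,1\}^\N$ be the non-empty finite set of shifts of $\nu\nu\nu\dots$, where $\nu$ runs through the Christoffel words of length $q$.

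\section{Basic setup: digits and limit words}\label{Setup}
Let $\alpha>1$ be a quadratic unit with conjugate $\alpha_2=\pm1/\alpha$. Put
\[
b=\alpha+\alpha_2,\qquad \beta=\frac1\alpha,\qquad \Gamma=\frac{1}{\alpha-\alpha_2}\Z[\alpha].
\]
For a bounded word $s\in\Z^\Z$, the equation
\begin{equation}\label{Rec}
s_n=bx_n-x_{n+1}-\alpha\alpha_2x_{n-1}\qquad(n\in\Z)
\end{equation}
has the bounded solution
\begin{equation}\label{Green}
x_n(s)=\frac1{\alpha-\alpha_2}\Big(\sum_{k\ge0}s_{n+k}\beta^k+\sum_{k\ge1}s_{n-k}\alpha_2^k\Big).
\end{equation}
It has no other, because no non-zero combination of $\alpha^n$ and $\alpha_2^n$ is bounded on $\Z$. Set
\[
M_\alpha(s)=\sup_{n\in\Z}|x_n(s)|,\qquad \Lambda_\alpha(s)=\limsup_{n\to\infty}|x_n(s)|.
\]
If $s_{-n}=0$ for all large $n$, we also set $\xi(s)=(\alpha-\alpha_2)^{-1}\sum_ns_n\beta^n$.

\begin{lem}\label{Coding}
Let $0\le\eta<1/2$. Then $\limsup_n\|\xi\alpha^n\|=\eta$ if and only if $\xi\in\xi(s)+\Gamma$ for some bounded $s\in\Z^\N$ with $\Lambda_\alpha(s)=\eta$. The number $\xi$ determines such an $s$ up to finitely many letters.
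\end{lem}

\begin{proof}
Whenever $\xi(s)$ is defined,
\begin{equation}\label{Cong}
\xi(s)\alpha^n-x_n(s)=\sum_{k\ge1}s_{n-k}\frac{\alpha^k-\alpha_2^k}{\alpha-\alpha_2}\in\Z.
\end{equation}
Changing finitely many letters of $s$ preserves $\Lambda_\alpha(s)$, and the possible changes of $\xi(s)$ form the group $\Gamma$. So we may replace the condition in the lemma by $\xi=\xi(s)$, allowing finitely many non-zero letters at indices $n\le0$.

If $\xi=\xi(s)$ and $\Lambda_\alpha(s)=\eta$, then \eqref{Cong} gives $x_n(s)=\varepsilon(\xi\alpha^n)$ for large $n$. This proves sufficiency and, by \eqref{Rec}, the last assertion. Conversely, given $\xi$, put $x_n=\varepsilon(\xi\alpha^n)$ in \eqref{Rec}. This defines a bounded integer word $s$ with $x_n(s)=x_n$. Far to the left we have $x_n=\xi\alpha^n$ and $s_n=0$, so \eqref{Cong} gives $\xi=\xi(s)$.
\end{proof}

A {\bf limit word} of a bounded word $s$ is a pointwise limit $t\in\Z^\Z$ of shifts $\sigma^{n_j}s$ with $n_j\to\infty$. By compactness, the factors of limit words are exactly the factors of $s$ that occur arbitrarily far to the right. Since $x_{n_j+k}(s)\to x_k(t)$, compactness also gives
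\begin{equation}\label{Limit}
\Lambda_\alpha(s)=\sup\{M_\alpha(t)\mid t\text{ is a limit word of }s\}.
\end{equation}

\section{Discrete part of $\LL(\alpha)$: statements}\label{Statements}
For an integer $B\ge3$, define $p_n(B)$ and $q_n(B)$ by $p_0=0$, $p_2=1$, $q_0=1$, $q_2=B+1$ and the rules
\[
r_{2n+2}=Br_{2n}-r_{2n-2},\qquad r_{2n-1}=r_{2n-2}+r_{2n}\qquad(n\in\N)
\]
for $r=p$ and $r=q$. We write
\[
X(\eta)=\Big\{\xi\in\R\ \Big|\ \limsup_{n\to\infty}\|\xi\alpha^n\|=\eta\Big\},\qquad
[c]_\alpha=\frac1{1+\alpha}\sum_{j\ge1}\frac{c_j}{\alpha^j}.
\]

\begin{theorem}\label{Main}
Suppose $\alpha_2>0$, so that $b\ge3$. The numbers $\eta_n=p_n(b)/q_n(b)$ increase strictly to $\eta_\infty=1/(1+\alpha)$, and
\[
\LL(\alpha)\cap[0,\eta_\infty]=\{\eta_0,\eta_1,\eta_2,\dots\}\cup\{\eta_\infty\}.
\]
For $n=0,1,\dots$ we have
\[
X(\eta_n)=\{[c]_\alpha\mid c\in\CC_{n+1}\}+\Gamma\subset\Q(\alpha).
\]
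The set $X(\eta_\infty)$ is uncountable. It is the union of the cosets $[c]_\alpha+\Gamma$, where $c\in\Z^\N$ is eventually balanced and not eventually periodic.
\end{theorem}

Call $c,c'\in\Z^\N$ {\bf separated} if, for each $d\in\Z$, we have $(\Delta c)_j(\Delta c')_{j+d}=0$ for all large $j$.

\begin{theorem}\label{Main2}
Suppose $\alpha_2<0$ and $b\ge2$. The numbers $\eta_n=b\,p_n(b^2+2)/q_n(b^2+2)$ increase strictly to $\eta_\infty=b/(1+\alpha^2)$, and
\[
\LL(\alpha)\cap[0,\eta_\infty]=\{\eta_0,\eta_1,\eta_2,\dots\}\cup\{\eta_\infty\}.
\]
For $n=0,1,\dots$ we have
\[
X(\eta_n)=\{b\alpha^e[c]_{\alpha^2}\mid c\in\CC_{n+1},\ e=0,1\}+\Gamma\subset\Q(\alpha).
\]
The set $X(\eta_\infty)$ is uncountable. It is the union of the cosets $b[c]_{\alpha^2}+b\alpha[c']_{\alpha^2}+\Gamma$, where $c,c'\in\Z^\N$ are separated, eventually balanced, and not both eventually periodic.
\end{theorem}

In both cases it follows that $\eta_\infty$ is the least limit point of $\LL(\alpha)$, and also the least value of $\limsup_n\|\xi\alpha^n\|$ for $\xi\notin\Q(\alpha)$.

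\section{Characterization of balanced words by one inequality}\label{Balance}
In this section $\alpha_2=\beta$, and $c\in\Z^\Z$ is a word with $\Delta c$ bounded. Define the future, the past and their difference by
\[
F_n=\sum_{k\ge0}c_{n+k}\beta^k,\qquad P_n=\sum_{k\ge0}c_{n-1-k}\beta^k,\qquad E_n=F_n-P_n.
\]
By \eqref{Green},
\begin{equation}\label{E}
x_n(\Delta c)=\frac1{\alpha-\beta}\sum_{k\in\Z}\big(\beta^{|k|}-\beta^{|k+1|}\big)c_{n+k}=\frac{E_n}{1+\alpha}.
\end{equation}
Write $S_m(n)=c_n+\dots+c_{n+m-1}$.

\begin{lem}\label{Key}
If $|E_n|\le1$ for all $n\in\Z$, then $c$ is balanced.
\end{lem}

\begin{proof}
Suppose not. Choose $m$ and $i<j$ with $|S_m(j)-S_m(i)|\ge2$, taking first $m$ and then $\ell=j-i$ as small as possible. Replacing $c$ by $-c$ if necessary, we may assume $S_m(j)\ge S_m(i)+2$. Let $U$ and $V$ be the factors of length $m$ starting at $i$ and $j$.

Both are palindromes. Indeed, let $0<k<m$, and cut each of $U,V$ into two pieces of lengths $k$ and $m-k$, choosing the order independently for $U$ and $V$. By the minimality of $m$, the sum of each piece of $V$ exceeds that of the matching piece of $U$ by at most $1$, hence by exactly $1$. So the prefix and the suffix of length $k$ of $U$ have the same sum for every $k$, and likewise for $V$.

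Put $D_n=F_{n+m}-F_n$. When $c_n\dots c_{n+m-1}$ is a palindrome, reading it in both directions gives $F_n-\beta^mF_{n+m}=P_{n+m}-\beta^mP_n$, that is,
\[
(1+\beta^m)D_n=E_{n+m}-\beta^mE_n.
\]
Hence $|D_i|\le1$ and $|D_j|\le1$.

On the other hand, for every $n$,
\[
d_n:=S_m(n+1)-S_m(n)=c_{n+m}-c_n=D_n-\beta D_{n+1}.
\]
The minimality of $\ell$ gives $S_m(n)=S_m(i)+1$ for $i<n<j$. Thus $d_i,\dots,d_{j-1}$ are non-negative, $d_i\ge1$, and their sum is at least $2$. We obtain the contradiction
\[
D_i=\sum_{k=0}^{\ell-1}d_{i+k}\beta^k+\beta^\ell D_j\ge1+\beta^{\ell-1}-\beta^\ell>1.\qedhere
\]
\end{proof}

For $q\in\N$ put
\[
z_q(\alpha)=\frac1{1+\alpha}\Big(1-\frac{\alpha-1}{\alpha^q-1}\Big).
\]
These numbers increase strictly to $z_\infty(\alpha):=1/(1+\alpha)$.

\begin{lem}\label{Value}
Let $c$ be balanced with least period $q$, where $q=\infty$ if $c$ is not periodic. Then $M_\alpha(\Delta c)=z_q(\alpha)$. If $q<\infty$, then up to a shift and an additive constant, $c$ is the repetition of a Christoffel word of length $q$.
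\end{lem}

\begin{proof}
The weights $w_m=(\alpha-1)\beta^m$ satisfy $\sum_{m>k}w_m=\beta^k$, so
\[
E_n=\sum_{m\ge1}w_m\big(S_m(n)-S_m(n-m)\big).
\]
The oscillation $\max S_m-\min S_m$ is $0$ if $m$ is a period of $c$, and $1$ otherwise. Therefore
\begin{equation}\label{Upper}
|E_n|\le1-\sum_{m\text{ a period}}w_m=(1+\alpha)z_q(\alpha).
\end{equation}

To see that this is sharp, choose integer heights $h_n$ with $h_{n+1}-h_n=c_n$, and put $H_n(k)=h_{n+k}-h_n$ for $k\in\Z$. Balance says that any two values of the integer function $H_n-H_{n'}$ differ by at most $1$. This function therefore does not change sign, so the functions $H_n$ are totally ordered. They have only finitely many restrictions to a given interval $[-N,N]$; choose $n$ giving the least one. Since $H_n(m)=S_m(n)$ and $H_n(-m)=-S_m(n-m)$, we get
\begin{equation}\label{Extreme}
S_m(n)=\min S_m,\qquad S_m(n-m)=\max S_m\qquad(1\le m\le N).
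\end{equation}
For this $n$, the two sides of \eqref{Upper} differ by at most $2\beta^N$. With \eqref{E}, this proves the first assertion.

Let $q<\infty$ and $p=S_q(0)$. The mean of $S_m$ is $mp/q$, so $\min S_m=\lfloor mp/q\rfloor$. By \eqref{Extreme} with $N=q$, a shift of $c$ is given by \eqref{Mech} with $\theta=p/q$. This fraction is reduced because $q$ is the least period, and subtracting a constant from $c$ makes $0\le p<q$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{Key} works for any real $\beta\in(0,1)$. A binary word avoiding \eqref{Markoff} satisfies $|E_n|\le1$ with $\beta=1/2$. So the lemma also reproves that Markoff's condition implies balance \cite[Theorem 3.1]{Reu}.
\end{rem}

\section{Proof of Theorems \ref{Main} and \ref{Main2}}\label{Proofs}
\subsection{Preparation}
We first pass to one-sided words.

\begin{prop}\label{OneSided}
Let $\alpha_2>0$, and let $c\in\Z^\N$ with $s=\Delta c$ bounded. Then $\Lambda_\alpha(s)\le z_\infty(\alpha)$ if and only if $c$ is eventually balanced. In that case one of the following holds.
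\begin{itemize}
\item[(a)] $c$ is not eventually periodic, and $\Lambda_\alpha(s)=z_\infty(\alpha)$.
\item[(b)] Up to an additive constant and finitely many letters, $c$ is a word of some $\CC_q$, and $\Lambda_\alpha(s)=z_q(\alpha)$.
\end{itemize}
\end{prop}

\begin{proof}
The word $c$ is eventually balanced exactly when every limit word of $s$ has the form $\Delta\hat c$ with $\hat c$ balanced. So the equivalence follows from \eqref{Limit}, \eqref{E} and Lemmas \ref{Key} and \ref{Value}. Now let $c$ be eventually balanced.

If $s$ is not eventually periodic, then for each $Q$ some limit word $\Delta\hat c$ fails to have period $Q!$. The least period of $\hat c$ then exceeds $Q$, so $\Lambda_\alpha(s)>z_Q(\alpha)$. This gives (a).

If $s$ is eventually periodic, its limit words are the shifts of one periodic word $\Delta\hat c$, where $\hat c_n=c_n$ for large $n$. The balanced word $\hat c$ is bounded and has periodic differences, so it is periodic. Lemma \ref{Value} gives (b).
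\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Solving the recurrence, we find for even $n$ that
\[
(p_n,q_n)=\frac1{\alpha-\beta}\Big(\alpha^{n/2}-\alpha^{-n/2},\ (1+\alpha)\big(\alpha^{n/2}-\alpha^{-n/2-1}\big)\Big).
\]
For odd $n$ the same formula holds with the extra factor $\alpha^{1/2}+\alpha^{-1/2}$. Hence $\eta_n=z_{n+1}(\alpha)$.

Every $s\in\Z^\N$ is $\Delta c$ for some $c\in\Z^\N$, and $\xi(\Delta c)=[c]_\alpha$ when $s$ is bounded. The changes of $c$ allowed in (b) affect only finitely many letters of $\Delta c$. So Lemma \ref{Coding} and Proposition \ref{OneSided} give the descriptions of $X(\eta_n)$ and $X(\eta_\infty)$, and show that no other value in $[0,\eta_\infty]$ occurs. Each $X(\eta_n)$ is non-empty, and it lies in $\Q(\alpha)$ because the words of $\CC_{n+1}$ are periodic.

Finally, the words \eqref{Mech} with irrational $\theta$ give elements $[c]_\alpha$ of $X(\eta_\infty)$. These are distinct, since $[c]_\alpha$ determines the tail of $\Delta c$, and hence $\theta$ modulo one. Thus $X(\eta_\infty)$ is uncountable.\qed

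\subsection{Proof of Theorem \ref{Main2}}
Now $b=\alpha-\beta\ge2$ and $\eta_\infty=b/(b\alpha+2)$. The unit $\alpha^2$ has trace $b^2+2$ and a positive conjugate, so $\eta_n=bz_{n+1}(\alpha^2)$ and $\eta_\infty=bz_\infty(\alpha^2)$.

\begin{lem}\label{Parity}
Let $t\in\Z^\Z$ be bounded.
\begin{itemize}
\item[(i)] If $M_\alpha(t)\le\eta_\infty$, then $t$ vanishes at all even or at all odd indices.
\item[(ii)] If $t$ vanishes at all odd indices, then $M_\alpha(t)=bM_{\alpha^2}\big((t_{2j})_j\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $x_n=x_n(t)$, so that $t_n=bx_n-x_{n+1}+x_{n-1}$.

(i) Since $\eta_\infty<b/(b^2+2)$, both
\begin{align*}
bt_n+t_{n+1}&=(b^2+1)x_n+bx_{n-1}-x_{n+2},\\
bt_{n+1}-t_n&=(b^2+1)x_{n+1}-bx_{n+2}-x_{n-1}
\end{align*}
have modulus at most $(b^2+b+2)\eta_\infty<b+1$. The first bound excludes $t_nt_{n+1}>0$, and the second excludes $t_nt_{n+1}<0$. So if $t_n\ne0$, then $t_{n\pm1}=0$, and therefore $|x_{n\pm1}|\le2\eta_\infty/b$.

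The numbers $A_n=\alpha x_n+x_{n-1}$ and $B_n=\alpha x_n-x_{n+1}$ satisfy
\[
A_n-t_n=\beta A_{n+1}=\beta x_n+x_{n+1},\qquad
B_n-t_n=-\beta B_{n-1}=\beta x_n-x_{n-1}.
\]
If $t_n\neq0$, then $|A_n|,|B_n|\le(\alpha+2/b)\eta_\infty=1$. Moreover $A_n$ and $B_n$ have the sign of $t_n$, since they differ from it by at most $(\beta+2/b)\eta_\infty<1$.

Let $t_i$ and $t_j$ be consecutive non-zero letters, with $\ell=j-i>0$. Then
\[
A_i=t_i+\beta^\ell A_j,\qquad B_j=t_j+(-\beta)^\ell B_i.
\]
The left sides have modulus at most $1$, so in each sum the two terms have opposite signs. Thus $t_it_j<0$ and $(-1)^\ell t_it_j<0$, and $\ell$ is even.

(ii) Put $y_j=x_{2j}/b$. From $t_{2j+1}=0$ we get $x_{2j+1}=y_{j+1}-y_j$, and then
\[
t_{2j}=(b^2+2)y_j-y_{j+1}-y_{j-1}.
\]
This is \eqref{Rec} for $\alpha^2$. Since $b\ge2$, we have $\sup|x_n|=b\sup|y_j|$.
\end{proof}

Given a bounded $s\in\Z^\N$, define $c,c'\in\Z^\N$ by $(\Delta c)_j=s_{2j}$ and $(\Delta c')_j=s_{2j-1}$. Then
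\[
\xi(s)=b[c]_{\alpha^2}+b\alpha[c']_{\alpha^2}.
\]
The words $c,c'$ are separated exactly when each limit word of $s$ vanishes at all even or at all odd indices. By (i), this holds if $\Lambda_\alpha(s)\le\eta_\infty$. The even and odd subsequences of the limit words of $s$ are precisely the limit words of $\Delta c$ and $\Delta c'$. So for separated words, (ii) and \eqref{Limit} give
\[
\Lambda_\alpha(s)=b\max\{\Lambda_{\alpha^2}(\Delta c),\Lambda_{\alpha^2}(\Delta c')\}.
\]

Apply Proposition \ref{OneSided} to $\alpha^2$. We see that $\Lambda_\alpha(s)\le\eta_\infty$ if and only if $c,c'$ are separated and eventually balanced, and that equality then holds unless both are eventually periodic. If both are, separation forces one of them to be eventually constant. The other is as in (b), and $\Lambda_\alpha(s)=bz_q(\alpha^2)=\eta_{q-1}$. Lemma \ref{Coding} now gives the spectrum and the sets $X(\eta_n)$ and $X(\eta_\infty)$. Uncountability follows as before, taking $c'=0$.\qed

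\begin{rem}
Our formulas complete two formulas of \cite{AK}. First, the word $c$ obtained by concatenating the blocks $1\,0^k\,(-1)\,0^k$ for $k=1,2,\dots$ gives an element of $X(\eta_\infty)$ in Theorem \ref{Main}. The non-zero letters of $\Delta c$ do not eventually alternate in sign, so this element is absent from the description by binary words in \cite[\S6.2]{AK}. Second, in Theorem \ref{Main2} the set $X(\eta_1)$ contains the cosets of $\pm1/(b^2+4)$, besides those of $\pm\alpha/(b^2+4)$ listed in \cite[Corollary 4.4]{AK}.
\end{rem}

\begin{rem}
Theorem \ref{Main2} is false for $b=1$, where $\alpha$ is the golden mean. If $\Lambda_\alpha(s)<1/3$, then \eqref{Rec} forces $s_n=0$ for large $n$. Hence $\LL(\alpha)\cap(0,1/3)$ is empty, although $1/(1+\alpha^2)<1/3$.
\end{rem}

\section{Open problems}
The method leaves two questions unanswered.
\begin{enumerate}
\item What is the least limit point of $\LL(\alpha)$ for the golden mean?
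\item Lemma \ref{Key} uses that the weights $w_m$ are geometric. For which other positive weights of sum $1$ does $\sup_n|\sum_mw_m(S_m(n)-S_m(n-m))|\le1$ imply balance?
\end{enumerate}

\end{document}
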